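\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\fM}{\mathfrak M}

\title[$AP$ factorization, normal solvability, and corona]
{Almost periodic factorization, normal solvability and the corona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An invertible $n\times n$ matrix function $G$ with absolutely convergent Bohr-Fourier series is shown to admit an almost periodic factorization, with arbitrary partial indices, if and only if the Toeplitz operators with symbols $e^{i\mu x}G(x)$, $\mu\in\R$, have closed range. The factors can then be chosen with absolutely convergent series. For $n=2$ one value of $\mu$ suffices, and factorability can be decided from any non-zero almost periodic solution of the homogeneous Riemann-Hilbert problem. As an application, the triangular matrices with a spectral gap introduced by C\^amara, Diogo, Karlovich and Spitkovsky are treated completely. Their sufficient conditions for factorability are replaced by a criterion and a formula for the partial indices, and their invertibility conditions are proved necessary for arbitrary bounded coefficients.
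\end{abstract}

\maketitle

\section{Introduction}

Let $H_p^\pm$ be the Hardy spaces of the half planes $\C^\pm=\{\pm\Im z>0\}$, and let $G$ be a bounded $n\times n$ matrix function on $\R$. The homogeneous Riemann-Hilbert problem with coefficient $G$ asks for vector functions $\phi_\pm\in(H_p^\pm)^n$ such that
\begin{equation}\label{RH}
G\phi_+=\phi_- .
\end{equation}
For $1<p<\infty$ it describes the kernel of the Toeplitz operator $T_G=P_+G|(H_p^+)^n$, where $P_+$ is the Riesz projection. Both the problem and the operator become diagonal once we have a \emph{bounded factorization}
\begin{equation}\label{fac}
G=G_-DG_+^{-1},\qquad D=\diag[d_1,\dots,d_n],
\end{equation}
that is, one with $G_\pm$ invertible in $(H_\infty^\pm)^{n\times n}$.

We are concerned with almost periodic $G$. Put $e_\lambda(x)=e^{i\lambda x}$, and let $AP$ be the closed span of these functions in $L_\infty(\R)$. For $f\in AP$ we write $M(f)$ for the mean value, $\widehat f(\lambda)=M(e_{-\lambda}f)$, and $\Omega(f)=\{\lambda\colon\widehat f(\lambda)\ne0\}$ for the spectrum. The mean motion of an invertible $f$ is denoted by $\kappa(f)$. The algebra $APW$ consists of those $f$ for which $\|f\|=\sum|\widehat f(\lambda)|<\infty$, and $AP^\pm$, $APW^\pm$ are the intersections of $AP$, $APW$ with $H_\infty^\pm$. One calls (\ref{fac}) an $AP$ (respectively, $APW$) \emph{factorization} if $G_\pm$ are invertible over $AP^\pm$ (respectively, $APW^\pm$) and $d_j=e_{\delta_j}$. The $\delta_j$ are the \emph{partial indices}, and the factorization is \emph{canonical} if they all vanish.

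An invertible $G\in APW^{n\times n}$ need not be factorable, and the factorable matrices are not even dense \cite{BRS11}. By a theorem of Karlovich, a canonical factorization exists exactly when $T_G$ is invertible \cite[Section 9.4]{BKS}. For general indices and $n=2$, C\^amara, Diogo, Karlovich and Spitkovsky \cite[Theorem 3.8]{CDKS} characterized $APW$ factorability by the existence of an $APW$ solution of (\ref{RH}) which, up to exponential factors, satisfies the corona condition. They applied this to matrices
\begin{equation}\label{tri}
G=\begin{bmatrix}e_{-\lambda}&0\\ g&e_\lambda\end{bmatrix},\qquad\lambda>0,
\end{equation}
with $g$ in certain classes $S_{\lambda,N}$ of functions with a spectral gap. For $N>1$ their conditions for non-canonical factorability are only sufficient. Later work produced solutions for further classes of $g$ \cite{CDS}, extended the corona method for Toeplitz operators to $n>2$ \cite{CRS}, and described $\ker T_G$ from a given solution \cite{CP20}.

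In Section~\ref{s:RH} we show that if $T_G$ has closed range, then the $APW$ solutions of (\ref{RH}) have constant rank on the maximal ideal spaces of $APW^\pm$. This forces $G$ to split into two diagonal blocks.

Section~\ref{s:AP} contains the main result, Theorem~\ref{main}: for every $n$, an invertible $G\in APW^{n\times n}$ is $AP$ factorable if and only if it is $APW$ factorable, and if and only if all the operators $T_{e_\mu G}$ have closed range. We use it to strengthen \cite[Theorem 3.8]{CDKS} in two ways. First, $n$ may be arbitrary and the solutions merely bounded. Second, for $n=2$ \emph{every} non-zero $AP$ solution decides whether $G$ is factorable.

Sections~\ref{s:inv} and~\ref{s:gap} are devoted to the classes $S_{\lambda,N}$. We obtain an invertibility criterion for $T_G$ with no assumption on $g\in S_{\lambda,N}$, which answers the question raised after Theorem~5.2 of \cite{CDKS}. For $g\in S_{\lambda,N}\cap APW$ we give a factorability criterion and compute the partial indices.

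\section{Riemann-Hilbert problems and normal solvability}\label{s:RH}

We will use the following known facts.
\begin{enumerate}
\item[(F1)] Let $F(x)=\sum_he^{ihx}B_h$, where the $B_h$ lie in a unital Banach algebra and $\sum\|B_h\|<\infty$. If $F(x)^{-1}$ exists and is bounded on $\R$, then it has an expansion of the same kind (Bochner and Phillips \cite{BP}).
\item[(F2)] The maximal ideal space $\fM^+$ of $APW^+$, and of $AP^+$, is the cone obtained from $\R_B\times[0,\infty]$ by collapsing $\R_B\times\{\infty\}$, where $\R_B$ is the Bohr compactification of $\R$. The vertex is the functional $M$. The half plane $\C^+$ is dense in $\fM^+$, and $AP^+$ consists of the functions continuous on $\fM^+$ and analytic in $\C^+$. The space $\fM^-$ is described in the same way \cite{AS,BKS}.
\item[(F3)] Finitely generated projective modules over $APW^\pm$ are free \cite{BRS10}.
\item[(F4)] An invertible scalar $f\in APW$ has an $APW$ factorization with index $\kappa(f)$. For an invertible $f\in AP$, the operator $T_f$ on $H_2^+$ is right invertible if $\kappa(f)\le0$ and left invertible if $\kappa(f)\ge0$ \cite{BKS}.
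\end{enumerate}

An operator $A$ is \emph{generalized invertible} if $ARA=A$ for some bounded $R$. On a Hilbert space this just means that $A$ is normally solvable, that is, has closed range. Our first aim is to find $R$ in a small algebra.

Put $P_t=e_tP_+e_{-t}$ for $t\in\R$, and $P_{-\infty}=I$. Then
\begin{equation}\label{rel}
P_sP_t=P_{\max\{s,t\}},\qquad e_hP_t=P_{t+h}e_h .
\end{equation}
Let $\cA$ be the set of formal series
\begin{equation}\label{ser}
A=\sum_{t\in[-\infty,\infty)}\ \sum_{h\in\R}c_{t,h}P_te_h,\qquad c_{t,h}\in\C^{n\times n},\quad\|A\|_\cA=\sum\|c_{t,h}\|<\infty .
\end{equation}
With the rules (\ref{rel}) and $P_t^*=P_t$, $e_h^*=e_{-h}$, it is a Banach $*$-algebra. It contains $APW^{n\times n}$ and acts on $L_p^n$ for all $1<p<\infty$.

\begin{lem}\label{l:reg}
If $A\in\cA$ is generalized invertible on $L_p^n$ for some $p\in(1,\infty)$, then $ARA=A$ for some $R\in\cA$.
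\end{lem}

\begin{proof}
For an operator $B$ on $L_p^n$ let $B(x)=V_xBV_{-x}$, where $V_xf=f(\cdot+x)$. Denote by $\cW_p$ the Banach algebra of those $B$ for which $B(x)=\sum e^{ihx}B_h$ with $\|B\|_{\cW_p}:=\sum\|B_h\|<\infty$. By (F1) it is inverse closed among the bounded operators on $L_p^n$. Each $B_he_{-h}$ commutes with translations. It is therefore a Fourier multiplier, bounded on $L_2^n$ with norm at most a constant times $\|B_h\|$. So the elements of $\cW_p$ are bounded on $L_2^n$.

{\sl The case $p=2$.} For $A$ as in (\ref{ser}), $A_he_{-h}$ is the multiplier with the right continuous symbol $a_h(\xi)=\sum_{t\le\xi}c_{t,h}$. Hence $\cA$ acts faithfully, and
\[
\|A\|_{\cW_2}=\sum_h\|a_h\|_\infty,\qquad
\|A\|_\cA=\sum_h\bigl(\|a_h(-\infty)\|+\operatorname{Var}a_h\bigr).
\]
The product rule for variations gives $\|A^{2k}\|_\cA\le2\|A^k\|_\cA\|A^k\|_{\cW_2}$. Taking $k$-th roots, as in Brandenburg \cite{Br}, we see that $A$ has the same spectral radius in $\cA$ as in $\cW_2$, and thus as on $L_2^n$. If $A$ is invertible on $L_2^n$, we apply this to $I-cA^*A$ with small $c>0$ and get $A^{-1}=(A^*A)^{-1}A^*\in\cA$. So $\cA$ is inverse closed.

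If now $A$ has closed range, then $0$ is not an accumulation point of the spectrum of $A^*A$. Take $R=\varphi(A^*A)A^*$, where $\varphi(z)=0$ near $0$ and $\varphi(z)=1/z$ near the rest of the spectrum.

{\sl General $p$.} It suffices to find a generalized inverse in $\cW_p$. Let $ARA=A$ on $L_p^n$, and let $\varepsilon>0$. The $AP$ function $\|A(x)-A\|$ vanishes at $0$. So there is a Bochner-Fej\'er polynomial $K\ge0$ with $M(K)=1$ and $M\bigl(K(x)\|A(x)-A\|\bigr)<\varepsilon$. Let $R_0$ be the weak limit of
\[
\frac1{2L}\int_{-L}^LK(x)R(x)\,dx
\]
as $L\to\infty$ along an ultrafilter. A term $e^{-ihx}$ of $K$ contributes an operator $C$ with $C(x)=e^{ihx}C$, so $R_0\in\cW_p$. Also $\|R_0\|\le\|R\|$.

Put $B=I-R_0A$. From $A(x)R(x)A(x)=A(x)$ we get $\|AB\|=O(\varepsilon)$. Moreover,
\[
AB=(ABR)A,\qquad B-B^2=R_0AB .
\]
For small $\varepsilon$ it follows that $\|AB^k\|\le2^{-k}\|A\|$, and that the spectrum of $B$ lies in the discs $|z|<1/4$ and $|z-1|<1/4$. The Riesz projection $E$ for the second disc can be written as $B^kE_k$ with $\|E_k\|=O((4/3)^k)$. Thus $AE=0$. Finally, $I-E=\varphi(B)R_0A$, where $\varphi$ equals $(1-z)^{-1}$ on the first disc and $0$ on the second. So $A=A\varphi(B)R_0A$ with $\varphi(B)R_0\in\cW_p$.
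\end{proof}

Let $G\in APW^{n\times n}$. Applying the lemma to $P_0GP_0$, we see that $T_G$ is generalized invertible on $(H_p^+)^n$ if and only if it has closed range on $(H_2^+)^n$. From now on ``closed range'' refers to $p=2$. Put
\[
\cK(G)=\{\phi\in(APW^+)^n\colon G\phi\in(APW^-)^n\}.
\]
For $\phi\in\cK(G)$ let $v_\chi(\phi)=\chi(\phi)$ if $\chi\in\fM^+$, and $v_\chi(\phi)=\chi(G\phi)$ if $\chi\in\fM^-$. The next statement is the key step.

\begin{thm}\label{t:rank}
Let $G\in APW^{n\times n}$ be invertible, and let $T_G$ have closed range. Then the rank of $v_\chi\colon\cK(G)\to\C^n$ is the same for all $\chi$ in $\fM^+$ and $\fM^-$. If this rank is zero, then $T_G$ is left invertible and
\begin{equation}\label{onto}
APW^n=G^*X^n+(APW^-)^n,\qquad X=\{f\in APW^+\colon M(f)=0\}.
\end{equation}
\end{thm}

\begin{proof}
Let $T=P_0GP_0$. By Lemma~\ref{l:reg} there is $R=P_0RP_0\in\cA$ with $TRT=T$. Put $Q=P_0-RT$, so that $TQ=0$.

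We attach a representation of $\cA$ to each $\chi$. For $f\in APW$ let $f_\pm=\sum_{\pm t\ge0}\widehat f(t)e_t$, and define
\[
P^\chi f=f_+-\chi(f_+)\quad(\chi\in\fM^+),\qquad
P^\chi f=f-f_-+\chi(f_-)\quad(\chi\in\fM^-).
\]
The first operator projects $APW$ onto $\ker\chi\subset APW^+$ along $APW^-$. The second projects it onto $APW^+$ along $\ker\chi\subset APW^-$. Since $\ker\chi$ is an ideal, in both cases the ranges of the projections $e_tP^\chi e_{-t}$ decrease with $t$ and their kernels increase. So these projections satisfy (\ref{rel}), and substituting them for $P_t$ gives a bounded representation $\pi_\chi$ of $\cA$ on $APW^n$.

The operator $Q_\chi=\pi_\chi(Q)$ is a projection onto the set of those $\phi$ in the range of $P^\chi$ for which $P^\chi G\phi=0$. This set is exactly $\ker v_\chi\subset\cK(G)$. Consequently
\begin{equation}\label{rk}
r(\chi):=\operatorname{rank}v_\chi=\dim\bigl(\cK(G)\cap\ker Q_\chi\bigr).
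\end{equation}

The function $r$ is obviously lower semicontinuous. We show that it is also upper semicontinuous. Fix $\chi$, let $\chi'$ vary in the same space $\fM^\pm$, and put $\Delta_{\chi'}=Q_\chi-Q_{\chi'}$. For every $f$, the function $(P^\chi-P^{\chi'})f$ is a \emph{constant}. Its modulus is at most $2\|f\|$, and it tends to $0$ as $\chi'\to\chi$. If $c_{t,h}$ are the coefficients of $Q$, it follows that $\Delta_{\chi'}\to0$ strongly, and that all $\Delta_{\chi'}$ map the unit ball into the set
\[
\mathcal C=\Bigl\{f\in APW^n\colon|\widehat f(t)|\le2\sum_h\|c_{t,h}\|\text{ for all }t\in\R\Bigr\}.
\]
This set is compact, because the bounds are summable in $t$. So $\Delta_{\chi'}\to0$ uniformly on $\mathcal C$, and $\|\Delta_{\chi'}^2\|<1$ for $\chi'$ near $\chi$.

Suppose that $r(\chi')>r(\chi)$. By (\ref{rk}), the space $\cK(G)\cap\ker Q_{\chi'}$ then contains some $\phi\ne0$ from $\ker v_\chi$. This $\phi$ satisfies $\Delta_{\chi'}\phi=\phi$, which is impossible for $\chi'$ near $\chi$. Thus $r$ is constant on each of the connected spaces $\fM^\pm$. Evaluation at a real point shows that the two constants agree.

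Now let $r=0$. Then $\cK(G)=\{0\}$, and all $Q_\chi$ vanish. For $\chi=M\in\fM^-$ the operator $Q_\chi$ maps $e_\xi c$, $c\in\C^n$, to $\sum_he_{\xi+h}\sum_{t\le\xi+h}c_{t,h}c$. Hence $Q=0$, that is, $RT=P_0$. Taking adjoints, $P_0G^*P_0R^*=P_0$. Applying $\pi_\chi$ with $\chi=M\in\fM^+$ yields (\ref{onto}).
\end{proof}

Denote the common rank by $r(G)$. As in Grothendieck's treatment of vector bundles on the sphere \cite{Gr}, we now split off the part of $G$ generated by the solutions. We will use the following elementary observation. Let
\begin{equation}\label{block}
G=H_-\begin{bmatrix}G_1&B\\0&G_2\end{bmatrix}H_+^{-1},
\end{equation}
where $H_\pm$ are invertible over $H_\infty^\pm$ and $T_{G_1}$ is surjective. Then $T_G$ has closed range if and only if $T_{G_2}$ does.

\begin{thm}\label{t:split}
Let $G\in APW^{n\times n}$ be invertible. Then $T_G$ has closed range if and only if
\[
G=H_-\diag[G_1,G_2]H_+^{-1},
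\]
where $H_\pm$ are invertible over $APW^\pm$, $T_{G_1}$ is right invertible and $T_{G_2}$ is left invertible (one block may be absent). The size of $G_1$ can be taken equal to $r(G)$.
\end{thm}

\begin{proof}
Only necessity needs proof. By Theorem~\ref{t:rank} we may assume that $r=r(G)>0$. By compactness there is a matrix $\Phi$, with finitely many columns from $\cK(G)$, such that $\Phi$ has rank $r$ everywhere on $\fM^+$ and $G\Phi$ has rank $r$ everywhere on $\fM^-$. The minors of $\Phi$ of order $r+1$ vanish, and those of order $r$ generate the unit ideal of $APW^+$. Hence the cokernel of $\Phi$ is projective of rank $n-r$ \cite[Proposition 20.8]{E}, and its image is a direct summand. Both are free by (F3). The same applies to $G\Phi$ over $APW^-$. Thus
\[
\Phi=H_+\begin{bmatrix}\Phi_+\\0\end{bmatrix},\qquad
G\Phi=H_-\begin{bmatrix}\Phi_-\\0\end{bmatrix},
\]
where $H_\pm$ are invertible over $APW^\pm$, and $\Phi_\pm$ have $r$ rows and right inverses $\Psi_\pm$ over $APW^\pm$.

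It follows that (\ref{block}) holds, with invertible $APW$ blocks $G_1,G_2$ and $G_1\Phi_+=\Phi_-$. The operator $T_{\Phi_+}T_{\Psi_-}$ is a right inverse of $T_{G_1}$. So $T_{G_2}$ has closed range.

Let $\psi\in\cK(G_2)$, and write $\Psi_-B\psi=c_++c_-$ with $c_\pm$ over $APW^\pm$. Then $H_+(-\Phi_+c_+,\psi)\in\cK(G)$. At each real point the values of all elements of $\cK(G)$ lie in the span of the first $r$ columns of $H_+$, so $\psi=0$. Thus $r(G_2)=0$, and $T_{G_2}$ is left invertible.

Taking adjoints in (\ref{onto}) for $G_2$, we can write $\Psi_-B=C_++C_-G_2$ with $C_\pm$ over $APW^\pm$. Then $B=G_1\Phi_+C_++\Phi_-C_-G_2$, that is,
\[
\begin{bmatrix}G_1&B\\0&G_2\end{bmatrix}=
\begin{bmatrix}I&\Phi_-C_-\\0&I\end{bmatrix}
\begin{bmatrix}G_1&0\\0&G_2\end{bmatrix}
\begin{bmatrix}I&\Phi_+C_+\\0&I\end{bmatrix}.\qedhere
\]
\end{proof}

\section{$AP$ factorization}\label{s:AP}

We can now prove the main result.

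\begin{thm}\label{main}
Let $G\in APW^{n\times n}$ be invertible, and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ admits an $APW$ factorization;
\item[(ii)] $G$ admits an $AP$ factorization;
\item[(iii)] $G$ admits a bounded factorization with all $d_j\in AP$;
\item[(iv)] $T_{e_\mu G}$ has closed range in $(H_2^+)^n$ for every $\mu\in\R$;
\item[(v)] $T_{e_\mu G}$ is generalized invertible on $(H_p^+)^n$ for every $\mu\in\R$.
\end{enumerate}
For $n=2$ it suffices to check {\em (iv)} or {\em (v)} for the single value $\mu=-\frac12\kappa(\det G)$.
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and (iii)$\Rightarrow$(iv) follows from (F4). For each $\mu$, (iv) and (v) are equivalent by Lemma~\ref{l:reg}.

We prove (iv)$\Rightarrow$(i) by induction on $n$, the case $n=1$ being (F4). Multiplying $G$ by an exponential, we may assume that $\kappa(\det G)=0$. Then $\det G=\gamma_-\gamma_+^{-1}$ with $\gamma_\pm$ invertible in $APW^\pm$.

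If $0<r(G)<n$, both blocks in Theorem~\ref{t:split} inherit (iv), and the induction hypothesis applies. For $n=2$ these blocks are scalar, so no further values of $\mu$ are needed.

If $r(G)=n$, take a square matrix $\Phi_+$ with columns in $\cK(G)$ and $\det\Phi_+\not\equiv0$, and put $\Phi_-=G\Phi_+$. The function $\gamma_+^{-1}\det\Phi_+=\gamma_-^{-1}\det\Phi_-$ lies in $APW^+\cap APW^-$, so it is a non-zero constant. Hence $G=\Phi_-\Phi_+^{-1}$ is a canonical $APW$ factorization.

If $r(G)=0$, apply (\ref{onto}) to $G^*c$ with $c\in\C^n$. This gives an element of $\cK(G^*)$ with mean value $c$. By the previous argument $G^*$, and hence $G$, has a canonical $APW$ factorization. (So this case does not in fact occur.)
\end{proof}

That a factorization yields generalized inverses is standard. To our knowledge the converse, and the implication (ii)$\Rightarrow$(i), were previously available for general $G$ only when the factorization is canonical. The use of (F1) in this circle of questions goes back to that case; see \cite{BKS}.

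\begin{rmk}
Already for $n=3$ no bounded set of values of $\mu$ suffices. Take a non-factorable matrix $G_0$ of the form (\ref{tri}) with bounded spectrum (see Example~\ref{ex}), and let $G=\diag[e_{-2c},e_cG_0]$ with $c$ large. Nor can $APW$ be replaced by $AP$ in the hypothesis: consider the scalar function $e^u$, where $u$ is real, continuous and periodic and has an unbounded conjugate. We do not know whether, for $p\ne2$, closedness of the range alone would suffice in (v).
\end{rmk}

For $G$ as in (\ref{tri}), the operator $T_G$ is equivalent after extension to a convolution operator on $(0,\lambda)$; see \cite{CP17}. Such an equivalence preserves closedness of the range, and we obtain the following.

\begin{cor}\label{c:conv}
Let $g\in APW$. The matrix {\em (\ref{tri})} is $AP$ factorable if and only if the compression of $f\mapsto\sum_h\widehat g(h)f(\cdot-h)$ to $L_2(0,\lambda)$ has closed range.
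\end{cor}

We turn to criteria of corona type. A vector $\psi$ over $H_\infty^\pm$ belongs to $CP^\pm$ if $\inf_{\C^\pm}|\psi|>0$. By Carleson's theorem this is equivalent to its left invertibility over $H_\infty^\pm$.

\begin{thm}\label{t:corona}
Let $G\in APW^{n\times n}$ be invertible, $n\ge2$, and let $\delta_1\le\dots\le\delta_n$ have sum $\kappa(\det G)$. Then $G$ admits an $APW$ factorization with these partial indices if and only if
\[
G\Psi_+=\Psi_-\diag[e_{\delta_1},\dots,e_{\delta_{n-1}}]
\]
for some $n\times(n-1)$ matrices $\Psi_\pm$ over $H_\infty^\pm$ whose vectors of maximal minors belong to $CP^\pm$.
\end{thm}

\begin{proof}
{\sl Necessity.} Take the first $n-1$ columns of $G_\pm$.

{\sl Sufficiency.} Write $\det G=\gamma_-e_{\kappa(\det G)}\gamma_+^{-1}$ as in (F4). By the corona theorem, $\Psi_\pm$ can be completed to square matrices $H_\pm$ over $H_\infty^\pm$ with $\det H_\pm=\gamma_\pm$. Then $H_-^{-1}GH_+$ differs from $\diag[e_{\delta_1},\dots,e_{\delta_n}]$ only in the off-diagonal entries of the last column. For each $\mu$, separating the indices $\delta_j\le\mu$ from the others brings $e_{-\mu}G$ to the form (\ref{block}), with $T_{G_1}$ surjective and $T_{G_2}$ bounded below. By Theorem~\ref{main}, $G$ is $APW$ factorable, say with indices $\delta_j'$.

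For $\mu\le\delta_n$, the dimension of $\{\phi(i)\colon\phi\in\ker T_{e_{-\mu}G}\}$ equals both $\#\{j\colon\delta_j<\mu\}$ and $\#\{j\colon\delta_j'<\mu\}$. So the two lists have the same members below $\delta_n$. Having the same sum, they coincide.
\end{proof}

For $n=2$ and $\Psi_\pm$ over $APW^\pm$ this is \cite[Theorem 3.8]{CDKS}. Matrices of size $n\times(n-1)$ are used in a similar way in \cite{CRS}.

A criterion of this kind requires a well chosen solution. For $n=2$ that requirement can be removed. Given a non-zero $\phi=(\phi_1,\phi_2)\in(AP^\pm)^2$, regard $q=\phi_1/\phi_2$ as a map from $\C^\pm$ to the Riemann sphere. We say that $\phi$ satisfies the \emph{projective corona condition}, and write $\phi\in PCP^\pm$, if $q$ is uniformly continuous and one of $q$, $1/q$ is bounded in some half plane $\pm\Im z>Y$.

\begin{lem}\label{l:lift}
A non-zero $\phi\in(AP^\pm)^2$ belongs to $PCP^\pm$ if and only if $\phi=f\psi$ with $f\in AP^\pm$ and $\psi\in(AP^\pm)^2\cap CP^\pm$.
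\end{lem}

\begin{proof}
Consider the upper half plane. Sufficiency is clear, since $\psi$ is uniformly continuous and tends to $M(\psi)\ne0$ as $\Im z\to\infty$.

Let $\phi\in PCP^+$. If a real net $x_\alpha$ converges to $\omega\in\R_B$, then $\phi(x_\alpha+\cdot)$ converges uniformly to a non-zero pair depending only on $\omega$. So $q(x_\alpha+\cdot)$ converges off a discrete subset of $\C^+$. By equicontinuity it converges locally uniformly on the closed half plane. Thus $q$ extends continuously to $\R_B\times[0,\infty)$. If, say, $q$ is bounded for $\Im z\ge Y$, it follows that $q(\cdot+iY)\in AP^+$. Hence $q$ is continuous on all of $\fM^+$.

Since $\fM^+$ is compact and contractible, the line bundle defined by $q$ is trivial. In other words, there is a continuous $\sigma\colon\fM^+\to\C^2\setminus\{0\}$ with $\sigma_1/\sigma_2=q$. Cover $\fM^+$ by finitely many open sets $U_j$, on each of which one of $(q,1)$, $(1,1/q)$ equals $e^{h_j}\sigma$ with $h_j$ continuous. The differences $h_j-h_k$ are analytic in $U_j\cap U_k\cap\C^+$.

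Take a subordinate partition of unity $\{\rho_k\}$ which is constant near the vertex. After averaging it over small translations by elements of $\C^+$, we may assume that the $\rho_k$ are smooth in $\C^+$ and that the $\bar\partial\rho_k$ are continuous on $\fM^+$. Replace $\sigma$ by $\sigma\exp\sum\rho_kh_k$. Then $h_j=\sum_k\rho_k(h_j-h_k)$ on $U_j$, and
\[
w=\bar\partial h_j=\sum_k(h_j-h_k)\bar\partial\rho_k
\]
does not depend on $j$. This function is continuous on $\fM^+$ and vanishes for $\Im z\ge L-1$, if $L$ is large. Put
\[
u(z)=\iint_{0<\Im\zeta<L-1}K(z-\zeta)w(\zeta)\,dA(\zeta),\qquad K(z)=\frac{iL}{\pi z(z+iL)} .
\]
Then $\bar\partial u=w$ in $\C^+$. The kernel is integrable over horizontal strips, and $\int|K(x+iy)|\,dx\to0$ as $y\to\infty$. So $u$ is continuous on $\fM^+$. The pair $\psi=e^u\sigma=e^{u-h_j}(e^{h_j}\sigma)$ is analytic in $\C^+$, and it is continuous and nowhere zero on $\fM^+$. Finally, $\phi=f\psi$, where $f=\psi^*\phi/|\psi|^2$ is continuous on $\fM^+$ and analytic in $\C^+$.
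\end{proof}

In a strip, the corresponding lifting problem has a topological obstruction, found by Favorov \cite{F}. Here it disappears because $\fM^\pm$ is a cone.

\begin{thm}\label{t:any}
Let $G\in APW^{2\times2}$ be invertible with $\kappa(\det G)=0$, and let $\phi_\pm\in(AP^\pm)^2$ be any non-zero solution of {\em (\ref{RH})}. Then $G$ is $AP$ (equivalently, $APW$) factorable if and only if $\phi_\pm\in PCP^\pm$. In that case, if $\pm\mu$, $\mu\ge0$, are the partial indices, then
\begin{equation}\label{form}
\phi_+=f\psi_+,\qquad\phi_-=e_{-\mu}f\psi_-,
\end{equation}
where $\psi_\pm\in(AP^\pm)^2\cap CP^\pm$, $f\in AP$ and $\Omega(f)\subset[0,\mu]$.
\end{thm}

\begin{proof}
{\sl Necessity} (cf.\ \cite[Section 3]{CDKS}). Let $G=G_-\diag[e_{-\mu},e_\mu]G_+^{-1}$ and $G_+^{-1}\phi_+=(f_1,f_2)$. Then $f_1,f_2\in AP^+$ and $e_{-\mu}f_1,e_\mu f_2\in AP^-$. If $\mu>0$, then $f_2=0$, and (\ref{form}) holds with the first columns of $G_\pm$. If $\mu=0$, then $(f_1,f_2)$ is constant, and (\ref{form}) holds with $f=1$.

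{\sl Sufficiency.} Write $\phi_\pm=f_\pm\psi_\pm$ as in Lemma~\ref{l:lift}. Since $f_+\ne0$ almost everywhere on $\R$, we have $G\psi_+=d\psi_-$, where $d=\psi_-^*G\psi_+/|\psi_-|^2$ is invertible in $AP$ and $df_+=f_-$. If $\delta=\kappa(d)$ were positive, the invertible operator $T_{e_{-\delta}d}$ would annihilate the non-zero function $f_+(x)(e^{i\delta x}-1)/x$. So $\kappa(d)\le0$.

Complete $\psi_\pm$ to matrices $H_\pm$ over $H_\infty^\pm$ with determinant $1$. Then (\ref{block}) holds with $G_1=d$ and $G_2=d^{-1}\det G$. By (F4), $T_G$ has closed range, and Theorem~\ref{main} applies.
\end{proof}

\section{Applications to Toeplitz operators whose symbols have a spectral gap}\label{s:inv}

From now on $G$ is given by (\ref{tri}). Following \cite{CDKS}, we write $g\in S_{\lambda,N}$ if $g=g_++g_-$ and, for some $\nu,\beta\ge0$ with $\nu+\beta=\lambda/N$,
\begin{gather}
e_{-\nu}g_+\in H_\infty^+,\qquad e_\beta g_-\in H_\infty^-,\label{gap}\\
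e_{-\frac{N\nu}{N-1}}g_+\in H_\infty^-,\qquad e_{\frac{N\beta}{N-1}}g_-\in H_\infty^+\qquad\text{if }N>1.\label{band}
\end{gather}
(In \cite{CDKS} the integer $N$ is also taken minimal; we do not need this.) For $N>1$ the functions $g_\pm$ are entire and bounded in strips. By a strip we always mean a horizontal strip of finite width. Put
\begin{equation}\label{s}
s=\sum_{j=0}^{N-1}(-1)^jg_+^{N-1-j}g_-^j=\prod_{\zeta^N=1,\ \zeta\ne1}(g_++\zeta g_-).
\end{equation}
Since $gs=g_+^N-(-g_-)^N$, the pairs
\begin{equation}\label{sol}
\phi_+=\bigl(e_{N\beta}s,\ -e_{-N\nu}g_+^N\bigr),\qquad
\phi_-=\bigl(e_{-N\nu}s,\ -e_{N\beta}(-g_-)^N\bigr)
\end{equation}
satisfy (\ref{RH}). They lie in $(H_\infty^\pm)^2$ by (\ref{gap}) and (\ref{band}). This is the solution found in \cite[Theorem 4.2]{CDKS}.

\begin{lem}\label{l:real}
Let $F\in L_\infty^{n\times n}$, and let $T_F$ be bounded below on $(H_p^+)^n$, $1<p<\infty$. If $F\phi_+=\phi_-$ with $\phi_\pm\in(H_\infty^\pm)^n$, and $|\phi_+|\ge m>0$ a.e.\ on $\R$, then $\phi_\pm\in CP^\pm$.
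\end{lem}

\begin{proof}
Let $k_z(x)=(x-z)^{-1}$. For $z\in\C^+$ the function $f=(\phi_+-\phi_+(z))k_z$ lies in $(H_p^+)^n$, and $T_Ff=-P_+F\phi_+(z)k_z$. Therefore
\[
(m-|\phi_+(z)|)\|k_z\|_p\le\|f\|_p\le C|\phi_+(z)|\,\|k_z\|_p
\]
with $C$ independent of $z$. For $z\in\C^-$ we have $T_F(\phi_+k_z)=\phi_-(z)k_z$, and so $m\le C|\phi_-(z)|$.
\end{proof}

A related statement, in which one of $\phi_\pm$ is assumed to be a corona pair, is in \cite{CDR}.

\begin{thm}\label{t:inv}
Let $g\in S_{\lambda,N}$ and $1<p<\infty$. Then $T_G$ is invertible on $(H_p^+)^2$ if and only if the pairs {\em (\ref{sol})} belong to $CP^\pm$. In particular, for $N>1$ invertibility implies that
\begin{equation}\label{strip}
\inf_S(|g_+|+|g_-|)>0\quad\text{for every strip }S.
\end{equation}
\end{thm}

\begin{proof}
{\sl Sufficiency} is known \cite[Theorem 2.10]{CDKS}: completing $\phi_\pm$ to matrices of determinant $1$ gives (\ref{block}) with $G_1=G_2=1$.

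{\sl Necessity.} By Lemma~\ref{l:real} it suffices to show that $\inf_\R|\phi_+|>0$. For $N=1$ this holds because $s=1$. Let $N>1$, and suppose that $\phi_+(x_k)\to0$ for some $x_k\in\R$. By Montel's theorem we may assume that $g_\pm(x_k+\cdot)\to\tilde g_\pm$ locally uniformly in $\C$. The limits again satisfy (\ref{gap}) and (\ref{band}). Let $\tilde G$ and $\tilde\phi_\pm$ correspond to them.

The operator $T_{\tilde G}$ is a strong limit of operators isometrically similar to $T_G$, so it is bounded below. The entire functions $\tilde\phi_\pm$ vanish at $0$, and hence $\tilde\phi_+(x)/x\in\ker T_{\tilde G}$. Thus $\tilde\phi_\pm=0$, that is, $\tilde g_\pm=0$. But then $\tilde G=\diag[e_{-\lambda},e_\lambda]$, and $T_{\tilde G}$ has a non-trivial kernel. This is a contradiction.

Finally, if both $g_\pm$ tend to $0$ along a sequence in a strip, then so do both $\phi_\pm$. This gives (\ref{strip}).
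\end{proof}

In \cite[Corollary 4.6]{CDKS} necessity was proved when $G$ belongs to an algebra, such as $APW^{2\times2}$, in which invertibility of $T_G$ implies a bounded canonical factorization. Whether (\ref{strip}) is necessary for $g\in AP$ was left open there.

\section{Factorization of $AP$ matrix functions with a spectral gap}\label{s:gap}

Let now $g\in S_{\lambda,N}\cap APW$. The case $N=1$, which covers $g_+=0$ and $g_-=0$, is settled in \cite[Section 5]{CDKS}. So we assume that $N>1$ and $g_\pm\ne0$. Then $g_\pm\in APW$. Let $[\eta_{1+},\eta_{2+}]$ and $[-\eta_{2-},-\eta_{1-}]$ be the smallest closed intervals containing $\Omega(g_+)$ and $\Omega(g_-)$. With $s$ as in (\ref{s}), put
\[
F_\pm=\frac{s}{g_\pm^N},\qquad\tau_\pm=\lambda-N\eta_{1\pm}-(N-1)\eta_{2\mp}.
\]
We call a meromorphic function on $\C$ \emph{separated} if, in every strip, the distances from its zeros to its poles are bounded away from $0$.

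Let $f\in AP$ be non-zero, with bounded spectrum, and let $a=\inf\Omega(f)$. In any half plane $\Im z>Y$ the function $e_{-a}f$ is bounded, analytic across the boundary, and not divisible by $e_t$ for any $t>0$. Hence, in that half plane,
\begin{equation}\label{io}
f=e_a\cdot(\text{Blaschke product})\cdot(\text{outer function}).
\end{equation}
In particular $\inf\Omega$, and likewise $\sup\Omega$, is additive on products of such functions.

\begin{lem}\label{l:zp}
Let $f_1,f_2\in AP$ be non-zero, with bounded spectra, and let $q=f_1/f_2$.
\begin{enumerate}
\item[(i)] As a map to the sphere, $q$ is uniformly continuous in every strip if and only if it is separated.
\item[(ii)] The function $q$ is bounded in some half plane $\Im z>Y$ if and only if it has no poles in some such half plane and $\inf\Omega(f_1)\ge\inf\Omega(f_2)$.
\end{enumerate}
\end{lem}

Part (i) is essentially due to Favorov and Parfyonova \cite{FP}.

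\begin{proof}
Fix a strip and $\varepsilon>0$. We claim that $q$ is bounded on the union of those discs $|z-z_0|\le\varepsilon/2$ for which $z_0$ is in the strip and $q$ has no poles in $|z-z_0|<\varepsilon$. Indeed, by almost periodicity any sequence of such centers $z_k$ has a subsequence along which $f_2(z_k+\cdot)$ converges locally uniformly to a non-zero entire function. Choose a circle about $0$, of radius between $\varepsilon/2$ and $\varepsilon$, on which the limit has no zeros. On this circle $q(z_k+\cdot)$ is uniformly bounded for large $k$, and the maximum principle proves the claim.

If $q$ is separated, then for small $\varepsilon$ the claim applies, at each point of the strip, to $q$ or to $1/q$. Cauchy's estimate then gives uniform continuity. The converse in (i) is obvious.

If $q$ has no poles in $\Im z>Y-1$, the claim shows that it is bounded on the line $\Im z=Y$. Now (ii) follows from (\ref{io}) and Smirnov's maximum principle.
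\end{proof}

\begin{thm}\label{t:gap}
Let $g\in S_{\lambda,N}\cap APW$, with $N>1$ and $g_\pm\ne0$. The matrix {\em (\ref{tri})} is $AP$ factorable if and only if
\begin{enumerate}
\item[(a)] $F_+$ is separated, and
\item[(b)] for each choice of sign there is $Y$ such that either $\tau_\pm\ge0$ and $F_\pm$ has no poles in $\pm\Im z>Y$, or $\tau_\pm\le0$ and $F_\pm$ has no zeros there.
\end{enumerate}
It then admits an $APW$ factorization with partial indices $\pm\mu$, where
\begin{multline}\label{mu}
\mu=\min\{N\eta_{1+},\,\lambda-(N-1)\eta_{2-}\}\\
-\max\{(N-1)\eta_{2+},\,\lambda-N\eta_{1-}\}+\pi\lim_{t\to\infty}\frac{Z(t)}t .
\end{multline}
Here $Z(t)$ is the number of common zeros of $s$ and $g_+^N$ in $|z|\le t$, each counted with the smaller of its two multiplicities.
\end{thm}

\begin{proof}
We apply Theorem~\ref{t:any} to the solution (\ref{sol}). The quotients of its components are $q_+=-e_\lambda F_+$ and $q_-=(-1)^{N-1}e_{-\lambda}F_-$. They are related by the M\"obius transformation with matrix $G(z)$, and $G$, $G^{-1}$, $G'$ are bounded in strips. So $q_\pm$ are uniformly continuous in all strips $0<\pm\Im z<Y$ if and only if $q_+$ is uniformly continuous in every strip. By Lemma~\ref{l:zp}(i) this is condition (a).

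By (\ref{s}), $\inf\Omega(s)=-(N-1)\eta_{2-}$ and $\sup\Omega(s)=(N-1)\eta_{2+}$. Hence
\begin{equation}\label{ends}
\begin{aligned}
\inf\Omega(\phi_{1+})+N\nu&=\lambda-(N-1)\eta_{2-},&\quad\inf\Omega(\phi_{2+})+N\nu&=N\eta_{1+},\\
\sup\Omega(\phi_{1-})+N\nu&=(N-1)\eta_{2+},&\quad\sup\Omega(\phi_{2-})+N\nu&=\lambda-N\eta_{1-}.
\end{aligned}
\end{equation}
By Lemma~\ref{l:zp}(ii) and its analogue for lower half planes, (b) says that $q_\pm$ or $1/q_\pm$ is bounded in a half plane $\pm\Im z>Y$. A bounded analytic function is uniformly continuous in any smaller half plane. So (a) and (b) together are equivalent to $\phi_\pm\in PCP^\pm$, which proves the criterion.

Now let $f$ be as in (\ref{form}). Since $\psi_\pm$ are left invertible over $H_\infty^\pm$,
\begin{equation}\label{fends}
\inf\Omega(f)=\min_j\inf\Omega(\phi_{j+}),\qquad\sup\Omega(f)-\mu=\max_j\sup\Omega(\phi_{j-}).
\end{equation}
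The entire vector functions $\phi_+$ and $\phi_-=G\phi_+$ vanish at the same points and to the same orders. By (\ref{form}), so does the entire function $f$. Thus $Z(t)$ counts the zeros of $f$. Cartwright's theorem on the density of zeros of a function of exponential type bounded on $\R$ \cite[Chapter V]{L} gives
\[
\pi\lim_{t\to\infty}Z(t)/t=\sup\Omega(f)-\inf\Omega(f).
\]
Combining this with (\ref{ends}) and (\ref{fends}), we obtain (\ref{mu}).
\end{proof}

Theorem 5.6 of \cite{CDKS} states that $G$ is factorable if (\ref{strip}) holds together with
\begin{equation}\label{old}
\begin{aligned}
&\bigl(\tau_+\ge0,\ \eta_{1+}\in\Omega(g)\bigr)\ \text{ or }\ \bigl(\tau_+\le0,\ -\eta_{2-}\in\Omega(g)\bigr),\quad\text{and}\\
&\bigl(\tau_-\ge0,\ -\eta_{1-}\in\Omega(g)\bigr)\ \text{ or }\ \bigl(\tau_-\le0,\ \eta_{2+}\in\Omega(g)\bigr).
\end{aligned}
\end{equation}
We can now say exactly which factorable matrices that theorem covers.

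\begin{cor}
If $g_+$ and $g_-$ have no common zeros in $\C$, then {\em (\ref{strip})} and {\em (\ref{old})} are also necessary for $G$ to be $AP$ factorable.
\end{cor}

\begin{proof}
Here $Z(t)=0$, so $f$ is a multiple of an exponential $e_\gamma$. Thus $e_{-\gamma}\phi_+\in CP^+$ and $e_{\mu-\gamma}\phi_-\in CP^-$, which gives (\ref{strip}). These pairs have non-zero mean values. So the minimum and the maximum in (\ref{fends}) each belong to the spectrum of one of the respective components. Since $M$ is multiplicative on $AP^\pm$, formulas (\ref{s}) and (\ref{ends}) turn this into (\ref{old}).
\end{proof}

When $\Omega(g)$ is finite, the criterion is algebraic. Let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a basis of the group generated by $\Omega(g)$. Write $F_+(z)=A(e^{iz\alpha})/B(e^{iz\alpha})$, where $A,B$ are coprime Laurent polynomials in $k$ variables and the exponential is taken coordinatewise.

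\begin{cor}
If $\Omega(g)$ is finite, then $G$ is $AP$ factorable if and only if $A$ and $B$ have no common zero $w$ with $(\log|w_1|,\dots,\log|w_k|)\in\R\alpha$.
\end{cor}

\begin{proof}
The zeros of an exponential polynomial lie in a strip, so (b) always holds. If there is no such $w$, then by compactness $|A(e^{iz\alpha})|+|B(e^{iz\alpha})|$ is bounded away from $0$ in every strip, and (a) follows.

Suppose that $w$ exists. Consider $A(we^{i(x+z\alpha)})$ and $B(we^{i(x+z\alpha)})$ for $(x,z)$ near the origin of $\C^k\times\C$. Neither vanishes identically in $z$ for $x=0$. Let $\rho(x)$ be the resultant of their Weierstrass polynomials in $z$. The common zeros of $A$ and $B$ have codimension two, so $\rho\not\equiv0$. Hence $\rho\ne0$ on a dense open set of small real $x$. By Kronecker's theorem this set contains arbitrarily small $x$ such that $we^{ix}=e^{iz_0\alpha}$, with $z_0$ on a fixed horizontal line. The roots of the two Weierstrass polynomials then give a zero and a pole of $F_+$ arbitrarily close to $z_0$. So (a) fails.
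\end{proof}

\begin{rmk}
A version of Theorem~\ref{t:gap} without (\ref{band}) would have to decide the factorability of \emph{all} matrices (\ref{tri}), already for $N=2$. Indeed, let $h\in APW$, $\Omega(h)\subset[-\varepsilon,\varepsilon]$ and $0<3\varepsilon\le\lambda$. Put $g=e_{-\varepsilon}+e_{\lambda-\varepsilon}h$, which has a spectral gap of length at least $\lambda-\varepsilon$. One step of the Portuguese transformation \cite{BKS} gives
\[
G\begin{bmatrix}e_{\lambda+\varepsilon}&1-e_\lambda h\\-1-e_\lambda h&e_{\lambda-\varepsilon}h^2\end{bmatrix}
=\begin{bmatrix}1&e_{\varepsilon-\lambda}\\0&1\end{bmatrix}
\begin{bmatrix}e_\varepsilon&-h\\0&e_{-\varepsilon}\end{bmatrix}.
\]
Up to a permutation, the last factor is (\ref{tri}) with $\varepsilon,-h$ in place of $\lambda,g$. In this generality we have Corollary~\ref{c:conv} and Theorem~\ref{t:any}, but no test in terms of the coefficients of $g$.
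\end{rmk}

We conclude with an example in which both (\ref{strip}) and (\ref{old}) fail, and $G$ is nevertheless factorable.

\begin{ex}\label{ex}
Let $d\in APW$ be invertible, with $\inf\Omega(d)=0$ and $\sup\Omega(d)=1$. For $6\le\lambda\le8$ the function $g=(e_2+e_{-3})d$ belongs to $S_{\lambda,2}$, with $\nu=\beta=\lambda/4$ and $\tau_\pm=\lambda-7$. Up to exponential factors, both $F_\pm$ equal $(e_5-1)/d$. Their zeros are real and their poles stay away from $\R$, so (a) holds.

For $\lambda\le7$ condition (b) holds as well, and $G$ is factorable. For $\lambda>7$ it is factorable if and only if the zeros of $d$ lie in a strip. By Lemma~\ref{l:zp}(ii) this means that $0,1\in\Omega(d)$. In all the factorable cases the last term in (\ref{mu}) equals $1$, and $\mu=2-|\lambda-7|$. For instance, if
\[
d=e_{1/2}+\sum_{k\ge3}2^{-k}(e_{1/k}+e_{1-1/k}),
\]
then none of the four endpoints in (\ref{old}) belongs to $\Omega(g)$, and for $\lambda\in[6,8]$ the matrix $G$ is factorable exactly when $\lambda\le7$.
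\end{ex}

\end{document}
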